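\documentclass[a4paper,12pt]{amsart}
\usepackage[textwidth=455pt]{geometry}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\swap}{\mathrm{swap}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title{On the automorphism groups of circular-arc graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all finite groups that occur as automorphism groups of circular-arc graphs, which answers a question of Klav\'ik and Zeman.
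The groups fall into two explicit families.
Both are built from the automorphism groups of trees, by wreath products and by twisted wreath products with cyclic and dihedral groups.
The twisting cannot be avoided: some circular-arc graph has a group that is not the automorphism group of any circle graph.
It also follows that circular-arc graphs are not universal; for example, a group of odd order occurs if and only if it is cyclic.

Our starting point is Krawczyk's description of all normalized models of a circular-arc graph, which was devised for isomorphism testing.
We combine it with an analysis of the order-reversing symmetries of two-dimensional posets, and we construct a graph for every group on the list.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A graph is a \emph{circular-arc graph} if its vertices can be mapped to arcs of a circle so that two vertices are adjacent exactly when their arcs meet.
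If the arcs can be chosen to miss a point of the circle, the graph is an \emph{interval graph}.
The symmetries of interval graphs are well understood, while those of circular-arc graphs are not.

Every finite group is the automorphism group of some graph~\cite{Frucht}, but a geometric representation often limits the groups that can occur.
The first result of this kind is due to Jordan~\cite{Jordan}, who described the automorphism groups of trees.
Klav\'ik and Zeman~\cite{KZ} proved that interval graphs have the same groups as trees, and they gave inductive descriptions for permutation graphs and circle graphs.
They left the case of circular-arc graphs as an open problem.
Their method needs a tree that stores all intersection models of a graph.
For circular-arc graphs such a tree was proposed by Hsu~\cite{Hsu}, but his work contains errors~\cite{Curtis,KraComments}.
A corrected tree was given by Krawczyk~\cite{Kra}, who used it to test isomorphism in linear time.
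In this paper we use it to solve the problem of Klav\'ik and Zeman.

\subsection{Our results}
We write $\Sym_n$, $\ZZ_n$, and $D_n$ for the symmetric group of degree $n$, the cyclic group of order $n$, and the dihedral group of order $2n$.
All classes of groups are closed under isomorphism.

The class $\calT$ of \emph{tree groups} is the smallest class that contains the trivial group and is closed under direct products and under $T \mapsto T \wr \Sym_n$.
By Jordan's theorem these are the automorphism groups of trees.
We also need tree groups equipped with an involution.
A \emph{pair} $(K,\theta)$ consists of a group $K$ and an automorphism $\theta$ of $K$ with $\theta^2=\id$.
Two pairs are isomorphic if a group isomorphism carries one involution to the other.

\begin{definition}
\label{def:pairs}
The class $\calD$ is the smallest class of pairs such that:
\begin{description}
\item[(D1)] $(T\times T,\swap)\in\calD$ for every $T\in\calT$, where $\swap(x,y)=(y,x)$,
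\item[(D2)] if $(K,\theta),(K',\theta')\in\calD$, then $(K\times K',\theta\times\theta')\in\calD$,
\item[(D3)] if $(K,\theta)\in\calD$ and $n\geq 1$, then $(K\wr\Sym_n,\theta^{(n)})\in\calD$, where
$$\theta^{(n)}(x_1,\ldots,x_n;\rho)=(\theta x_1,\ldots,\theta x_n;\rho).$$
\end{description}
\end{definition}

Let $B$ be a subgroup of a finite group $A$, let $\eps\colon B\to\ZZ_2$ be a homomorphism, and let $(K,\theta)$ be a pair.
We put
$$\Ind_B^A(K,\theta,\eps)=\{f\colon A\to K \ :\ f(xb)=\theta^{\eps(b)}(f(x))\text{ for all } x\in A,\ b\in B\}.$$
Under pointwise multiplication this is a direct product of $[A:B]$ copies of $K$, and $A$ acts on it by $(a\cdot f)(x)=f(a^{-1}x)$.

Now suppose $A$ is a finite subgroup of the orthogonal group $O(2)$, so $A$ is cyclic or dihedral.
For a line $\ell$ through the origin, let $A_\ell$ be the stabilizer of $\ell$ in $A$.
For $a\in A_\ell$, let $\eps_\ell(a)=1$ if $a$ exchanges the two half-planes of $\ell$, and let $\eps_\ell(a)=0$ otherwise.
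We abbreviate $[K,\theta]_\ell=\Ind_{A_\ell}^A(K,\theta,\eps_\ell)$.
Our main result is the following.

\begin{theorem}
\label{thm:main}
A finite group is isomorphic to the automorphism group of a circular-arc graph if and only if it is isomorphic to a group of one of the forms
\begin{align}
& T\times\prod_{i=1}^k\big((K_i\rtimes_{\theta_i}\ZZ_2)\wr\Sym_{n_i}\big), \tag{I}\\
& \Sym_u\times\Big(\Big(\prod_{i=1}^k[K_i,\theta_i]_{\ell_i}\Big)\rtimes A\Big). \tag{II}
\end{align}
Here $k,u\geq0$, $n_i\geq1$, $T\in\calT$, $(K_i,\theta_i)\in\calD$, $A$ is a finite subgroup of $O(2)$, and $\ell_1,\ldots,\ell_k$ are lines through the origin.
\end{theorem}

Three lines always suffice in~(II); see Subsection~\ref{sub:groups}.
Apart from the factor $\Sym_u$, the groups of form~(II) are:
\begin{itemize}
\item $T\wr\ZZ_n$ for odd $n$,
\item $K^m\rtimes\ZZ_{2m}$, where a generator acts by $(x_1,\ldots,x_m)\mapsto(\theta x_m,x_1,\ldots,x_{m-1})$,
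\item $(T_0^{2n}\times T_1^n\times K^n)\rtimes D_n$ for odd $n$, where the factors are indexed by an orbit of generic lines, by the lines perpendicular to the axes, and by the axes of $D_n$,
\item $(K_0^{2m}\times K_1^m\times K_2^m)\rtimes D_{2m}$, where the factors are indexed by an orbit of generic lines and by the two orbits of axes of $D_{2m}$.
\end{itemize}
In this list the letters $T$ denote tree groups and the letters $K$ come from pairs in $\calD$.

The first family has its own meaning.
A graph is \emph{co-bipartite} if its vertex set is the union of two cliques.

\begin{theorem}
\label{thm:cobipartite}
The automorphism groups of co-bipartite circular-arc graphs are exactly the groups of form~\textup{(I)}.
\end{theorem}

Theorem~\ref{thm:main} excludes most groups.

\begin{corollary}
\label{cor:restrictions}
Let $\mathcal A$ be the class of automorphism groups of circular-arc graphs.
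\begin{enumerate}
\item The composition factors of the groups in $\mathcal A$ are cyclic or alternating, and $\mathcal A$ contains no non-trivial perfect group.
\item A group of odd order is in $\mathcal A$ if and only if it is cyclic.
\item The abelian groups in $\mathcal A$ are $\ZZ_n$, $\ZZ_2\times\ZZ_n$, and $\ZZ_2^k$.
\end{enumerate}
\end{corollary}

One might expect a circular-arc graph to behave like a cycle with trees attached, or at least like a circle graph.
Rule (D3), in which one involution acts on all the copies at once, shows that this is not so.

\begin{theorem}
\label{thm:incomparable}
Let $\Sym_5\times\ZZ_2$ act coordinatewise on $\{1,\ldots,5\}\times\ZZ_2$.
Then $\Sym_5\wr(\Sym_5\times\ZZ_2)$ is the automorphism group of a circular-arc graph and of no circle graph.
The group $\ZZ_3\times\ZZ_3$ is the automorphism group of a circle graph and of no circular-arc graph.
\end{theorem}

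The rest of the paper has the following parts.
\begin{itemize}
\item Section~\ref{sec:prelim} fixes the notation and proves a lemma on split extensions.
\item Section~\ref{sec:tree} states the structure theorem of~\cite{Kra} and translates automorphisms into symmetries of a tree.
\item Section~\ref{sec:related} discusses the earlier work on which we build.
\item Section~\ref{sec:posets} describes the symmetries of the posets that label the leaves of the tree.
\item Section~\ref{sec:necessity} proves the necessity in Theorems~\ref{thm:main} and~\ref{thm:cobipartite}.
\item Section~\ref{sec:sufficiency} proves the sufficiency. It does not use the structure theorem.
\item Section~\ref{sec:consequences} proves Corollary~\ref{cor:restrictions} and Theorem~\ref{thm:incomparable}.
\end{itemize}

\section{Preliminaries}
\label{sec:prelim}

Graphs and posets are finite.
The closed neighbourhood of a vertex $v$ is denoted by $N[v]$.
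A vertex is \emph{universal} if $N[v]$ is the whole vertex set, and $u,v$ are \emph{twins} if $N[u]=N[v]$.
An \emph{involution} is a map whose square is the identity; the identity itself is allowed.

\subsection{Groups}
\label{sub:groups}
Induction on the definitions of $\calD$ and $\calT$ gives the following.

\begin{observation}
\label{obs:pairs}
If $(K,\theta)\in\calD$, then $K\in\calT$. If $T\in\calT$, then $(T,\id)\in\calD$.
\end{observation}

We recognize induced groups by the next observation.

\begin{observation}
\label{obs:induced}
Let $A$ act transitively on a set $J$.
Let $A$ also act by automorphisms on $N=\prod_{j\in J}N_j$ so that $a$ maps $N_j$ onto $N_{aj}$.
Suppose every element $b$ of the stabilizer $A_i$ of some $i\in J$ acts on $N_i$ as $\theta^{\eps(b)}$.
Then $N$ and $\Ind_{A_i}^A(N_i,\theta,\eps)$ are isomorphic as groups with an action of $A$.
\end{observation}
\begin{proof}
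Map $x\in N$ to the function $a\mapsto(a^{-1}\cdot x)_i$.
\end{proof}

Let $A\leq O(2)$ be finite.
By Observation~\ref{obs:induced}, $[K,\theta]_\ell$ depends only on the orbit of $\ell$.
Also, $[K,\theta]_\ell\times[K',\theta']_\ell\cong[K\times K',\theta\times\theta']_\ell$.
Call $\ell$ \emph{special} if it is parallel or perpendicular to the axis of a reflection in $A$, and \emph{generic} otherwise.
All generic lines have the same stabilizer $A\cap\{\pm\id\}$ and the same homomorphism $\eps_\ell$.
The special lines form two orbits if $A$ contains a reflection, and otherwise there are none.
So, by (D2), in~(II) we may assume that the lines lie in different orbits and that at most one of them is generic.
This gives the list that follows Theorem~\ref{thm:main}.

The next lemma is a standard way of splitting an extension.

\begin{lemma}
\label{lem:gluing}
Let a finite group $A$ act on a finite set $I$, and let $W_i$ for $i\in I$ be pairwise disjoint finite sets.
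For $a\in A$ and $i\in I$, let $H(a,i)$ be a non-empty set of bijections $W_i\to W_{ai}$, and suppose that $H(b,ai)\circ H(a,i)\subseteq H(ba,i)$.
Let $\Gamma$ be the group of all tuples $(a,(h_i)_{i\in I})$ with $h_i\in H(a,i)$, and let $N_i=H(1,i)$.

Let $I_0$ be a set of representatives of the orbits.
Suppose that for every $i\in I_0$ we have a homomorphism $\eps_i\colon A_i\to\ZZ_2$ and an involution $\iota_i$ of $W_i$ such that
$$\iota_i^{\eps_i(b)}\in H(b,i)\quad\text{for every } b\in A_i,$$
with $\iota_i=\id$ when $\eps_i$ is trivial.
Let $\theta_i$ be the conjugation by $\iota_i$ on $N_i$.
Then
$$\Gamma\cong\Big(\prod_{i\in I_0}\Ind_{A_i}^A(N_i,\theta_i,\eps_i)\Big)\rtimes A.$$
\end{lemma}
\begin{proof}
The sets $\Gamma$ and $N_i$ are non-empty subsets of finite groups closed under composition, so they are groups.
In particular, the inverse of a map in $H(a,i)$ lies in $H(a^{-1},ai)$.
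The projection $\Gamma\to A$ is onto, and its kernel is $N=\prod_{j\in I}N_j$.

For $i\in I_0$ and $j$ in the orbit of $i$, choose $t_j\in A$ with $t_ji=j$ and choose $g_j\in H(t_j,i)$.
We take $t_i=1$ and $g_i=\id$.
For $a\in A$ define $s(a)\in\Gamma$ to be the element over $a$ that acts on $W_j$ as
$$g_{aj}\circ\iota_i^{\eps_i(t_{aj}^{-1}at_j)}\circ g_j^{-1}\ \in H(a,j).$$
Since $(t_{baj}^{-1}bt_{aj})(t_{aj}^{-1}at_j)=t_{baj}^{-1}bat_j$, we have $s(b)s(a)=s(ba)$.
Hence $\Gamma=N\rtimes s(A)$.
The conjugation by $s(a)$ maps $N_j$ onto $N_{aj}$, and for $b\in A_i$ the element $s(b)$ acts on $W_i$ as $\iota_i^{\eps_i(b)}$.
We finish by applying Observation~\ref{obs:induced} to each orbit.
\end{proof}

\subsection{Modular decomposition and two-dimensional posets}
A \emph{module} of a graph is a non-empty vertex set $M$ such that every vertex outside $M$ is adjacent to all of $M$ or to none of it.
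It is \emph{strong} if it is nested with or disjoint from every other module.
In a graph with at least two vertices, the maximal strong modules other than the whole vertex set partition the vertices.
We call them \emph{blocks}; they are the children of the root in the modular decomposition tree.
The blocks of a poset are the blocks of its comparability graph.

A \emph{realizer} of a poset $X$ is an ordered pair of linear orders whose intersection is the order of $X$.
We call $X$ \emph{two-dimensional} if it has a realizer.

\begin{theorem}[Gallai~\cite{Gallai}; Dushnik and Miller~\cite{DM}]
\label{thm:gallai}
Let $X$ be a two-dimensional poset with at least two elements.
For any two blocks, either one lies entirely below the other or no element of one is comparable with an element of the other.
The resulting quotient poset $\overline X$ is a chain, an antichain, or \emph{prime}.
In the prime case $\overline X$ has exactly two realizers, and they differ by exchanging the two linear orders.
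\end{theorem}

\subsection{Normalized models}
We record a family of arcs with distinct endpoints as a circular word on the letters $v^0,v^1$, where the arc of $v$ runs clockwise from $v^0$ to $v^1$.
Two arcs \emph{overlap} if their endpoints alternate, that is, if the chords with the same endpoints cross.

Let $G_0=(V,E)$ be a circular-arc graph with no twins and no universal vertices.
A model of $G_0$ is \emph{normalized} if the position of the arcs of any two distinct vertices $u,v$ is given by the first of the following rules that applies.
\begin{enumerate}
\item If $uv\notin E$, the arcs are disjoint.
\item If $N[u]\subsetneq N[v]$, the arc of $v$ contains the arc of $u$, and symmetrically.
\item If $N[u]\cup N[v]=V$, $N[w]\subsetneq N[v]$ for all $w\in N[v]\setminus N[u]$, and $N[w]\subsetneq N[u]$ for all $w\in N[u]\setminus N[v]$, the arcs together cover the circle.
\item The arcs overlap.
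\end{enumerate}
Every model of $G_0$ can be made normalized by extending arcs~\cite{Hsu}.
The \emph{overlap graph} $G_{ov}$ joins the pairs of vertices that fall under the last rule.
The normalized models are the same circular words as the \emph{conformal models} of $G_{ov}$ in~\cite{Kra}.

\section{Normalized models and the symmetries of the PQS-tree}
\label{sec:tree}

Let $G_0=(V,E)$ be a non-empty circular-arc graph with no twins and no universal vertices, and let $\phi$ be a normalized model of $G_0$.
We recall the objects introduced in~\cite{Kra}.

A set $S\subseteq V$ is \emph{consistent} in $\phi$ if its letters can be divided into two contiguous subwords of $\phi$, each containing one letter of every vertex of $S$.
A \emph{CA-module} is a maximal module of $G_{ov}$ among those that are consistent in $\phi$ and lie within one block of $G_{ov}$.
The letter sets of the two subwords are the \emph{slots} of $S$, and each is the \emph{partner} of the other.
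The partner of $\sigma$ is denoted by $\bar\sigma$.
As $S\neq V$, the slots are determined by $S$ and $\phi$: the letters of $S$ form either two maximal subwords, or one subword whose halves are the slots.

The \emph{Q-nodes} are the components of $G_{ov}$.
Two components are \emph{separated} if they lie on different sides of the chord of a vertex from a third component.
If $G_{ov}$ is disconnected, the \emph{P-nodes} are the maximal sets of pairwise non-separated components; otherwise there are no P-nodes.
The \emph{PQS-tree} $\TT$ joins each P-node to its members and each slot to the component that contains its CA-module.

The \emph{reflection} $\pi^R$ of a circular order $\pi$ of slots and P-nodes is obtained by reversing $\pi$ and replacing every slot by its partner.
We speak of the \emph{serial case} if the complement of $G_{ov}$ is disconnected, of the \emph{parallel case} if $G_{ov}$ is disconnected, and of the \emph{prime case} otherwise.

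\begin{theorem}[Krawczyk~{\cite[Sections~5 and~6]{Kra}}]
\label{thm:structure}
The following hold.
\begin{description}
\item[(P1)] The CA-modules partition $V$. They and their slots do not depend on $\phi$.
For two non-overlapping vertices of a CA-module, the order of their letters in either slot does not depend on $\phi$.
\item[(P2)] $\TT$ is a tree that does not depend on $\phi$, and its leaves are the slots.
\item[(P3)] Every inner node $N$ has a set $\Pi(N)$ of circular orders of its neighbours with the following property.
Choose a member of $\Pi(N)$ for every $N$, draw $\TT$ in the plane accordingly, and read off the leaves.
The set $\Pi$ of circular orders obtained in this way is the set of the orders in which the slots occur in the normalized models of $G_0$.
\item[(P4)] For a P-node $P$, the set $\Pi(P)$ contains all circular orders of its neighbours.
In the serial case, $V$ is the only inner node and $\Pi(V)$ consists of all circular orders in which the slots of every two CA-modules alternate.
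In the prime and parallel cases, $\Pi(Q)=\{\pi_Q,\pi_Q^R\}$ for every Q-node $Q$ and some circular order $\pi_Q$, where possibly $\pi_Q=\pi_Q^R$.
\end{description}
\end{theorem}

We now allow twins, since they contribute to the automorphism group.
Let $G$ be a non-empty circular-arc graph with no universal vertices.
Let $G_0$ be obtained from $G$ by contracting every class of twins to one vertex, and apply Theorem~\ref{thm:structure} to $G_0$.
From now on we regard a CA-module as the set of all vertices of $G$ in its twin classes.
For a vertex $v$ of $G$, the letters $v^0,v^1$ are those of its twin class.

A \emph{signed poset} is a two-dimensional poset in which every element has a sign $+$ or $-$.
Isomorphisms preserve the order and the signs.
The \emph{dual} $X^*$ is obtained from $X$ by reversing the order and all the signs.
An \emph{anti-isomorphism} from $X$ to $Y$ is an isomorphism from $X$ to $Y^*$.
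A \emph{duality} of $X$ is an anti-isomorphism from $X$ to itself.

Every slot $\sigma$ of a CA-module $S$ defines a signed poset $X(\sigma)$ on $S$.
The sign of $v$ is $+$ if $v^0\in\sigma$, and $-$ otherwise.
We put $u<v$ if $u,v$ are not twins, do not overlap, and the letter of $u$ precedes the letter of $v$ in $\sigma$.
By (P1) this does not depend on $\phi$.
Two chords of $S$ cross exactly when their letters come in the same order in $\sigma$ and in $\bar\sigma$.
So the order in $\sigma$ and the reversed order in $\bar\sigma$ form a realizer, once the ties between twins are broken in opposite ways.
For the same reason $X(\bar\sigma)=X(\sigma)^*$.

Arcs of sign $+$ cover the part of the circle that leads from $\sigma$ to $\bar\sigma$, and arcs of sign $-$ cover the part that leads from $\bar\sigma$ to $\sigma$.
This gives two rules for adjacency.
\begin{description}
\item[(A1)] Two vertices of $S$ are non-adjacent if and only if one has sign $-$, the other has sign $+$, and the former is below the latter in $X(\sigma)$.
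\item[(A2)] Whether vertices $u,v$ of different CA-modules are adjacent can be read from the circular order, in any $\pi\in\Pi$, of the four slots containing $u^0,u^1,v^0,v^1$.
\end{description}

\begin{definition}
\label{def:symmetry}
A \emph{symmetry} is a pair $(\beta,\alpha)$ such that:
\begin{itemize}
\item $\beta$ is an automorphism of $\TT$ that preserves the types of the nodes and the partner relation, and maps $\Pi(N)$ onto $\Pi(\beta N)$ for every inner node $N$,
\item $\alpha$ is a permutation of $V(G)$ that restricts to an isomorphism $X(\sigma)\to X(\beta\sigma)$ for every slot $\sigma$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:symmetries}
The map $(\beta,\alpha)\mapsto\alpha$ is an isomorphism from the group of symmetries onto $\Aut(G)$.
\end{lemma}
\begin{proof}
In a symmetry, $\alpha$ preserves signs.
Hence $\beta$ maps the slot containing $v^i$ to the slot containing $\alpha(v)^i$.
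Thus $\alpha$ determines $\beta$ on the leaves, and therefore on all of $\TT$.

Let $(\beta,\alpha)$ be a symmetry.
By (A1), $\alpha$ preserves adjacency and non-adjacency inside the CA-modules.
Take $\pi\in\Pi$. By (P3) we have $\beta(\pi)\in\Pi$.
If $u,v$ lie in different CA-modules, the four slots of $u,v$ are ordered in $\pi$ as the four slots of $\alpha(u),\alpha(v)$ are ordered in $\beta(\pi)$.
So (A2) shows that $\alpha\in\Aut(G)$.

Conversely, let $\alpha\in\Aut(G)$. It induces an automorphism of $G_0$.
The definition of a normalized model refers only to neighbourhoods, so the renaming $v^i\mapsto\alpha(v)^i$ permutes the normalized models.
The CA-modules, the slots, the signed posets, and $\TT$ are read from a normalized model without using the names of the vertices, and they do not depend on the model.
Hence $\alpha$ induces an automorphism $\beta$ of $\TT$ that preserves types and partners, and it induces isomorphisms $X(\sigma)\to X(\beta\sigma)$.
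Moreover, $\beta$ preserves $\Pi$.
The set $\Pi(N)$ consists of the circular orders in which the components of $\TT-N$ appear in the members of $\Pi$.
Therefore $\beta$ maps $\Pi(N)$ onto $\Pi(\beta N)$.
\end{proof}

\section{Related work}
\label{sec:related}

Colbourn and Booth~\cite{CB} computed automorphisms of interval graphs from their PQ-trees.
Klav\'ik and Zeman~\cite{KZ} let the automorphism group act on the set of all representations, and obtained its structure from PQ-trees, modular trees, and split trees.
We follow their plan of rooting the tree at a fixed node and splitting an extension at every node.

For permutation graphs and circle graphs, the parts attached to a node can be turned independently of one another.
A symmetry that keeps a part in its place may then be assumed to act trivially on it, so ordinary wreath products are enough.
The difference in our setting comes from the orientation of the chords, whose role was brought out in~\cite{Kra}.
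A half-turn of the circle may keep a CA-module in its place and still exchange its slots.
It must then reverse the whole poset $X(\sigma)$, including all its components at once.
This is the source of rule (D3).
The resulting extensions are twisted wreath products in the sense of Neumann~\cite{Neumann}.
A similar effect occurs in planar graphs when the two vertices of a $2$-cut are exchanged; see the descriptions of their groups in~\cite{Babai,KNZ}.

Among the subclasses of circular-arc graphs, the groups of interval graphs were determined in~\cite{KZ}.
For Helly and for proper circular-arc graphs, trees encoding the isomorphism type were given in~\cite{Curtis}.
We know of no earlier description of the groups for the whole class or for its co-bipartite members.

The connection between co-bipartite circular-arc graphs and two-dimensional posets is due to Trotter and Moore~\cite{TM} and Spinrad~\cite{Spinrad}.
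The graph $B(X)$ in Section~\ref{sec:sufficiency} is the complement of the comparability graph of the well-known split of a poset.
The four possible symmetries of a prime permutation diagram, which we use in the next section, also appear in~\cite{KZ}.

\section{Symmetries of signed posets}
\label{sec:posets}

If an involution $\iota$ normalizes a permutation group $N$, we write $(N,\iota)$ for the pair formed by $N$ and the conjugation by $\iota$.

\begin{lemma}
\label{lem:posets}
Let $X$ be a non-empty signed poset. Then $\Aut(X)\in\calT$.
If $X$ has a duality, then it has a duality $\iota$ such that $\iota^2=\id$ and $(\Aut(X),\iota)\in\calD$.
\end{lemma}
\begin{proof}
We use induction on $|X|$.
A single element has a trivial group and no duality.

Suppose $|X|\geq2$, and let $X_1,\ldots,X_k$ be the blocks of $X$.
Automorphisms and dualities preserve the comparability graph, so they permute the blocks.
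By Theorem~\ref{thm:gallai}, an automorphism of $X$ amounts to an automorphism of $\overline X$ together with isomorphisms between the corresponding blocks.
A duality amounts to an order-reversing symmetry of $\overline X$ together with anti-isomorphisms between the corresponding blocks.

For $J\subseteq\{1,\ldots,k\}$ put $X_J=\bigcup_{j\in J}X_j$ and $N_J=\prod_{j\in J}\Aut(X_j)$.
By induction, $N_J\in\calT$.
We first record the following fact.
\begin{quote}
$(*)$ Let $\kappa$ be an involution of $J$ such that $X_{\kappa j}\cong X_j^*$ for all $j\in J$.
Then some involution $\iota_J$ of $X_J$ maps every $X_j$ anti-isomorphically onto $X_{\kappa j}$ and satisfies $(N_J,\iota_J)\in\calD$.
\end{quote}
Indeed, on a block fixed by $\kappa$ we use the involution given by the inductive hypothesis.
On two blocks exchanged by $\kappa$ we use any anti-isomorphism and its inverse, which gives a pair as in (D1).
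Then we apply (D2).

\smallskip
\emph{The quotient is a chain.}
Here $\Aut(X)=N_{\{1,\ldots,k\}}$.
A duality reverses the chain, so it induces an involution $\kappa$ on the blocks, and $(*)$ gives $\iota$.

\smallskip
\emph{The quotient is an antichain.}
Divide the blocks into isomorphism classes.
For a class $C$ of $n_C$ copies of a poset $Y_C$, put $T_C=\Aut(Y_C)\wr\Sym_{n_C}$.
Then $\Aut(X)=\prod_C T_C\in\calT$.

Suppose $X$ has a duality.
Then for every class $C$, the blocks isomorphic to $Y_C^*$ form a class $C^*$ of the same size.
If $C\neq C^*$, we define $\iota$ on the unions of $C$ and $C^*$ by an anti-isomorphism between them and its inverse.
This gives the pair $(T_C\times T_C,\swap)$.
If $C=C^*$, we identify all the blocks of $C$ with $Y_C$ and apply in each of them the same involution, given by the inductive hypothesis.
This gives a pair as in (D3).
The resulting map is a duality of $X$, and (D2) completes this case.

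\smallskip
\emph{The quotient is prime.}
Fix a realizer of $\overline X$, and give each block the coordinates $(x,y)$, its positions in the two linear orders.
The realizer is unique up to exchanging the orders.
So an automorphism of $\overline X$ is either the identity or the map $\tau\colon(x,y)\mapsto(y,x)$.
Similarly, an order-reversing symmetry of $\overline X$ is one of the involutions
$$\kappa_1\colon(x,y)\mapsto(k+1-x,\,k+1-y),\qquad \kappa_2\colon(x,y)\mapsto(k+1-y,\,k+1-x).$$
If every automorphism of $X$ fixes all the blocks, then $\Aut(X)=N_{\{1,\ldots,k\}}$ and we finish by~$(*)$.

Otherwise some automorphism induces $\tau$.
Let $J_<$, $J_=$, $J_>$ index the blocks with $x<y$, $x=y$, $x>y$, respectively.
Let $g\colon X_{J_<}\to X_{J_>}$ be the restriction of this automorphism.
The map $s$ that equals $g$ on $X_{J_<}$, $g^{-1}$ on $X_{J_>}$, and the identity on $X_{J_=}$ is an automorphism of $X$.
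Hence
$$\Aut(X)=N_{J_=}\times(N_{J_<}\wr\Sym_2)\in\calT,$$
where $\Sym_2$ is generated by $s$.

Suppose $X$ has a duality.
After composing it with $s$ if necessary, we may assume it induces $\kappa_2$.
The map $\kappa_2$ commutes with $\tau$ and preserves each of $J_<$, $J_=$, $J_>$.
Apply $(*)$ to $J_=$ and to $J_<$.
Let $\iota$ be $\iota_{J_=}$ on $X_{J_=}$, $\iota_{J_<}$ on $X_{J_<}$, and $g\iota_{J_<}g^{-1}$ on $X_{J_>}$.
Then $\iota$ maps every block anti-isomorphically onto its image under $\kappa_2$, so it is a duality.
It is an involution, and it commutes with $s$.
Therefore $(\Aut(X),\iota)$ is the product of $(N_{J_=},\iota_{J_=})$ and the pair obtained from $(N_{J_<},\iota_{J_<})$ by (D3) with $n=2$.
\end{proof}

Let $\Aut^\pm(X)$ be the group of all automorphisms and dualities of $X$.
A duality changes the signs, so it is never an automorphism.
Lemma~\ref{lem:posets} therefore gives:

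\begin{corollary}
\label{cor:pm}
Either $\Aut^\pm(X)\in\calT$, or $\Aut^\pm(X)\cong K\rtimes_\theta\ZZ_2$ for some $(K,\theta)\in\calD$.
\end{corollary}

\section{Proof of the necessity}
\label{sec:necessity}

Let $G'$ be a circular-arc graph with $u$ universal vertices, and let $G$ be the graph that remains after their removal.
Then $G$ has no universal vertices and $\Aut(G')=\Sym_u\times\Aut(G)$.
If $G$ is empty, we are done.
Otherwise we use the notation of Section~\ref{sec:tree}, and we identify $\Aut(G)$ with the group of symmetries.

\subsection{Serial case}
The tree $\TT$ is a star.
By (P4), every permutation of the slots that respects partners preserves $\Pi(V)$.
So a symmetry is any permutation of $V(G)$ that maps every CA-module onto a CA-module by an isomorphism or an anti-isomorphism of their signed posets.
Group the CA-modules into classes under these maps.
If the class $C$ has $n_C$ members and $\sigma_C$ is a slot of one of them, then
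$$\Aut(G)\cong\prod_C\Aut^\pm(X(\sigma_C))\wr\Sym_{n_C}.$$
By Corollary~\ref{cor:pm}, the group $\Aut(G')$ has form~(I); the factor $\Sym_u$ goes into $T$.

\subsection{Prime and parallel cases}
The symmetries fix the centre of $\TT$, which is a node or an edge.
The ends of an edge have different types, so some node is fixed.
If this node is a leaf, its neighbour is fixed too.
Thus we may root $\TT$ at an inner node $R$ fixed by all symmetries.

The \emph{branch} at an inner node $N$ consists of the subtree rooted at $N$ and the vertices of $G$ in its Q-nodes.
An \emph{isomorphism} from the branch at $N$ to the branch at $N'$ is a pair of bijections $(\beta,\alpha)$ that satisfies the conditions of Definition~\ref{def:symmetry} and maps $N$ to $N'$.
When we compare $\Pi(N)$ with $\Pi(N')$, the parent of $N$ is taken to the parent of $N'$.
As before, $\alpha$ determines $\beta$.
Let $\Gamma_N$ be the automorphism group of the branch at $N$.
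Then $\Gamma_R=\Aut(G)$.

\subsubsection{P-nodes}
By (P4), a P-node $P$ puts no restriction on the order of its children.
Divide the branches at its children into isomorphism classes.
If the class $C$ has $n_C$ members, one of which is the branch at $Q_C$, then
\begin{equation}
\label{eq:P}
\Gamma_P\cong\prod_C\Gamma_{Q_C}\wr\Sym_{n_C}.
\end{equation}

\subsubsection{Q-nodes}
A Q-node $Q$ has at least three neighbours.
Indeed, it has two slots, and either it is adjacent to a P-node, or it equals $V$ and contains at least two CA-modules.
Place the neighbours of $Q$, in the order $\pi_Q$, at the corners of a regular polygon centred at the origin.

Let $\omega$ be the permutation of the corners that exchanges every slot with its partner and fixes the P-nodes.
Let $D$ be the group of the isometries of the polygon that preserve the set of slots and commute with $\omega$.
If $\pi_Q=\pi_Q^R$, we keep only the rotations in $D$.
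For $a\in D$ define a permutation $\hat a$ of the corners by
$$\hat a=\begin{cases} a&\text{if $a$ is a rotation,}\\ \omega a&\text{if $a$ is a reflection.}\end{cases}$$

\begin{claim}
\label{claim:polygon}
The map $a\mapsto\hat a$ is an isomorphism from $D$ onto the group of the permutations of the corners that preserve the types, the partner relation, and $\Pi(Q)$.
\end{claim}
\begin{proof}
The map is a homomorphism because $\omega$ commutes with $D$.
Let $\gamma$ preserve types and partners.
Then $\gamma(\pi^R)=(\gamma\pi)^R$, so $\gamma$ preserves $\Pi(Q)$ if and only if $\gamma\pi_Q\in\{\pi_Q,\pi_Q^R\}$.
We have $\gamma\pi_Q=\pi_Q$ exactly when $\gamma$ is a rotation.
We have $\gamma\pi_Q=\pi_Q^R$ exactly when $\omega\gamma$ is a reflection.
This identifies the image.
Finally, suppose $\hat a=\id$.
If $a$ is a rotation, then $a=\id$.
If $a$ is a reflection, then $\pi_Q=\pi_Q^R$, and in that case $D$ has no reflections.
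\end{proof}

Let $A\leq D$ consist of those $a$ for which $\hat a$ is induced by an element of $\Gamma_Q$.
The \emph{parts} of $Q$ are the CA-modules in $Q$ and the P-nodes that are children of $Q$.
The group $A$ acts on the set $I$ of parts.
For $a\in A$ we define:
\begin{itemize}
\item for a P-node $P\in I$, the set $H(a,P)$ of the isomorphisms from the branch at $P$ to the branch at $aP$,
\item for a CA-module $S\in I$ with a slot $\sigma$, the set $H(a,S)$ of the isomorphisms $X(\sigma)\to X(\hat a\sigma)$; this set does not depend on the choice of $\sigma$.
\end{itemize}
These sets are non-empty by the definition of $A$, and they are closed under composition.
An element of $\Gamma_Q$ is the same thing as an element $a\in A$ together with an independent choice of a member of $H(a,i)$ for every part $i$.
So $\Gamma_Q$ is the group $\Gamma$ of Lemma~\ref{lem:gluing}, with $N_P=\Gamma_P$ and $N_S=\Aut(X(\sigma))$.

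For a P-node $P\in I$, let $\eps_P$ be trivial and let $\iota_P=\id$.
For a CA-module $S\in I$ and $b\in A_S$, let $\eps_S(b)=1$ if $\hat b$ exchanges the slots of $S$, and let $\eps_S(b)=0$ otherwise.
Then $H(b,S)$ consists of the automorphisms of $X(\sigma)$ when $\eps_S(b)=0$, and of its dualities when $\eps_S(b)=1$.
If $\eps_S$ is non-trivial, then $X(\sigma)$ has a duality, and we take $\iota_S$ from Lemma~\ref{lem:posets}.
Otherwise we take $\iota_S=\id$.
Lemma~\ref{lem:gluing} now gives
\begin{equation}
\label{eq:Q}
\Gamma_Q\cong\Big(\prod_{i\in I_0}\Ind_{A_i}^A(N_i,\theta_i,\eps_i)\Big)\rtimes A,
\end{equation}
and $(N_i,\theta_i)\in\calD$ whenever $\eps_i$ is non-trivial.

\begin{claim}
\label{claim:stabilizers}
Let $i$ be a part of $Q$.
\begin{enumerate}
\item If $\eps_i$ is non-trivial, then $Q=R$ and there is a line $\ell$ with $A_i=A_\ell$ and $\eps_i=\eps_\ell$.
\item If $\eps_i$ is trivial, then $A_i$ is trivial or is generated by one reflection.
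\end{enumerate}
\end{claim}
\begin{proof}
(1) The part $i$ is a CA-module $S$.
Take $b\in A_S$ with $\eps_S(b)=1$.
Either $b$ is a rotation that exchanges the slots of $S$, and hence the half-turn, or $b$ is a reflection that fixes both slots.
In both cases the slots are opposite corners, and $b$ fixes no third corner.
Since $A$ would fix the parent of $Q$, there is no parent and $Q=R$.

Let $\ell$ be the line through the two slots. Then $A_S=A_\ell$.
The half-turn and the reflection in $\ell$, whenever they belong to $A$, have value $1$ under both $\eps_S$ and $\eps_\ell$.
The identity and the reflection in the line perpendicular to $\ell$ have value $0$ under both.

(2) Every rotation in $A_i$ fixes a corner, namely the P-node $i$ or a slot of $i$.
So $A_i$ contains no rotation other than the identity.
\end{proof}

\subsubsection{Branches below the root}
\begin{claim}
\label{claim:branches}
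If $N\neq R$ is an inner node, or if $N=R$ is a P-node, then $\Gamma_N\in\calT$.
\end{claim}
\begin{proof}
We use induction from the leaves upwards.
For a P-node the claim follows from~\eqref{eq:P}.

Let $N=Q\neq R$.
All the groups $N_i$ are in $\calT$, by the inductive hypothesis and Lemma~\ref{lem:posets}.
The group $A$ fixes the corner occupied by the parent of $Q$, so $|A|\leq2$.
By Claim~\ref{claim:stabilizers}, all the $\eps_i$ are trivial.
If $A$ is trivial, then $\Gamma_Q=\prod_{i\in I}N_i$.
Otherwise~\eqref{eq:Q} reads $\Gamma_Q\cong T_1\times(T_2\wr\Sym_2)$.
Here $T_1$ is the product of the $N_i$ over the parts fixed by $A$, and $T_2$ is the product over the remaining parts in $I_0$.
\end{proof}

\subsubsection{The root}
If $R$ is a P-node, then $\Aut(G')\in\calT$ by Claim~\ref{claim:branches}, so it has form~(I) with $k=0$.

Suppose $R$ is a Q-node.
We show that every factor $\Ind_{A_i}^A(N_i,\theta_i,\eps_i)$ in~\eqref{eq:Q} is of the form $[K,\theta]_\ell$ with $(K,\theta)\in\calD$.
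If $\eps_i$ is non-trivial, this is Claim~\ref{claim:stabilizers}(1).

Let $\eps_i$ be trivial.
We have $N_i\in\calT$ by Lemma~\ref{lem:posets} and Claim~\ref{claim:branches}.
By Claim~\ref{claim:stabilizers}(2) there is a unit vector $x$ whose stabilizer in $A$ is $A_i$.
Namely, we take $x$ on the axis of the reflection in $A_i$, or on no axis of $A$ if $A_i$ is trivial.
Let $\ell$ be the line perpendicular to $x$.
Then $A_\ell=\{a\in A: ax=\pm x\}$, and the kernel of $\eps_\ell$ is $A_i$.

If $A_\ell=A_i$, the factor equals $[N_i,\id]_\ell$, and $(N_i,\id)\in\calD$ by Observation~\ref{obs:pairs}.
Otherwise consider $[N_i\times N_i,\swap]_\ell$.
This is a product of $[A:A_i]$ copies of $N_i$, permuted transitively by $A$.
The stabilizer of one of the copies is $A_i$, and it acts trivially on that copy.
By Observation~\ref{obs:induced}, this group is isomorphic to our factor.

Thus $\Aut(G')$ has form~(II), and the necessity in Theorem~\ref{thm:main} is proved.

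\subsection{Co-bipartite graphs}
Let $G'$ be a co-bipartite circular-arc graph.
Its group is a direct product of groups $\Aut(F)\wr\Sym_n$, where $F$ ranges over the subgraphs of $G'$ induced by the components of the complement, up to isomorphism.
To get form~(I), it suffices by Corollary~\ref{cor:pm} to show that $\Aut(F)=\Aut^\pm(X)$ for a signed poset $X$, whenever $F$ has at least two vertices.

The complement of $F$ is connected and bipartite.
So $F$ has no universal vertices, and it has a unique partition into two cliques $C^-$ and $C^+$.
Every class of twins lies in one of them.
Spinrad~\cite{Spinrad} (see also~\cite[Section~4]{Kra}) showed that, after twins are contracted, there is a normalized model in which all arcs of $C^-$ contain one point and all arcs of $C^+$ contain another point.
No arc contains both points, as its vertex would be universal.
So the two points divide the endpoints into two sets that behave as a pair of slots.

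As in Section~\ref{sec:tree}, we obtain a signed poset $X$ on $V(F)$ in which $C^\pm$ has sign $\pm$ and (A1) holds.
For vertices $u,v$ that are not twins, we have $u<v$ in exactly these cases:
\begin{itemize}
\item $u,v\in C^-$ and the arc of $v$ contains the arc of $u$,
\item $u,v\in C^+$ and the arc of $u$ contains the arc of $v$,
\item $u\in C^-$, $v\in C^+$, and the arcs are disjoint,
\item $u\in C^+$, $v\in C^-$, and the arcs cover the circle.
\end{itemize}
In a normalized model these conditions are determined by the graph.
So an automorphism of $F$ that preserves the two cliques is an automorphism of $X$, and one that exchanges them is a duality.
The converse follows from (A1).
This proves the necessity in Theorem~\ref{thm:cobipartite}.

\section{Proof of the sufficiency}
\label{sec:sufficiency}

In this section posets have no signs, and a \emph{duality} is an isomorphism from a poset to its reverse $X^{op}$.

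\subsection{Posets with prescribed groups}
We write $X+Y$ for the disjoint union of posets, and $X\oplus Y$ for the poset in which all of $X$ lies below all of $Y$.
Both operations preserve two-dimensionality, and $\Aut(X\oplus Y)=\Aut(X)\times\Aut(Y)$.
Let $C_h$ be the chain on $h\geq1$ elements.
\emph{Padding} replaces $X$ by $C_h\oplus X\oplus C_h$.
It keeps the automorphism group, and every duality extends uniquely to the padded poset.
It also makes the poset connected and as large as we wish.

\begin{lemma}
\label{lem:realize-posets}
\begin{enumerate}
\item For every $T\in\calT$ there is a two-dimensional poset $X$ with $\Aut(X)\cong T$.
\item For every $(K,\theta)\in\calD$ there are a two-dimensional poset $X$ and a duality $\iota$ of $X$ such that $\iota^2=\id$ and $(\Aut(X),\iota)\cong(K,\theta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) One point realizes the trivial group, and $\oplus$ realizes direct products.
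If $X$ is padded and realizes $T$, then the disjoint union of $n$ copies of $X$ realizes $T\wr\Sym_n$.

(2) For (D1), take $Y\oplus Y^{op}$, where $Y$ realizes $T$, and let $\iota$ exchange the two copies of every element.
For (D2), pad the two posets to different sizes, take their disjoint union, and let $\iota$ act on each of them by its own involution.
For (D3), take the disjoint union of $n$ copies of a padded poset, and let $\iota$ act by the same involution on every copy.
\end{proof}

\subsection{From posets to arcs}
For a two-dimensional poset $X$, let $B(X)$ be the graph with vertices $p^-,p^+$ for $p\in X$ whose only non-adjacent pairs are
$$\{p^-,q^+\}\quad\text{with}\quad p\leq q.$$
The sets $\{p^-:p\in X\}$ and $\{p^+:p\in X\}$ are cliques, which we call the \emph{sides} of $B(X)$.

\begin{claim}
\label{claim:B-model}
Let $\sigma,\sigma'$ be disjoint closed arcs of the circle, and let $O^-,O^+$ be the two open arcs that remain.
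Then $B(X)$ has a model with all endpoints in $\sigma\cup\sigma'$ in which every arc $p^-$ contains $O^-$ and every arc $p^+$ contains $O^+$.
Each arc has one endpoint in $\sigma$ and one in $\sigma'$.
\end{claim}
\begin{proof}
Take a realizer of $X$.
Place one point for every element of $X$ inside $\sigma$, following the first linear order from $O^-$ towards $O^+$.
Do the same inside $\sigma'$ with the second linear order.
The two points of $p$ cut the circle into two arcs.
Shorten both slightly, and assign to $p^\pm$ the one that contains $O^\pm$.
Then $p^-$ and $q^+$ are disjoint if and only if $p\leq q$ in both linear orders.
\end{proof}

\begin{claim}
\label{claim:B-group}
The automorphisms of $B(X)$ that preserve the sides are the maps $p^\pm\mapsto f(p)^\pm$ with $f\in\Aut(X)$.
Those that exchange the sides are the maps $p^\pm\mapsto f(p)^\mp$, where $f$ is a duality of $X$.
If $X$ is connected, there are no other automorphisms.
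\end{claim}
\begin{proof}
The listed maps are clearly automorphisms.
Suppose an automorphism sends $p^-$ to $f(p)^-$ and $p^+$ to $g(p)^+$.
Then $p\leq q$ if and only if $f(p)\leq g(q)$.
In particular, the permutation $gf^{-1}$ sends every element to an element at least as large.
A permutation of a finite poset with this property is the identity.
So $f=g\in\Aut(X)$.
If the sides are exchanged, the same argument applies with the inequality reversed.
Finally, if $X$ is connected, then the complement of $B(X)$ is a connected bipartite graph, so its bipartition is unique.
\end{proof}

\subsection{Groups of form (I)}
For every $i$, let $X_i$ be a padded poset that realizes $(K_i,\theta_i)$.
By Claim~\ref{claim:B-group}, $\Aut(B(X_i))\cong K_i\rtimes_{\theta_i}\ZZ_2$.

Let $Y$ be a padded poset that realizes $T$, and put $X_0=Y\oplus(C_1+C_2)$.
Then $X_0$ is connected and $\Aut(X_0)\cong T$.
It has a least element but no greatest one, so it has no duality.
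Hence $\Aut(B(X_0))\cong T$.
We choose the paddings so that $X_0,\ldots,X_k$ have pairwise different sizes.

Take one copy of $B(X_0)$ and $n_i$ copies of $B(X_i)$ for $i\geq1$.
Give each copy its own diameter of the circle.
Represent the copy by Claim~\ref{claim:B-model}, with $\sigma,\sigma'$ being very short arcs around the ends of this diameter.
Arcs from different copies cross, so the resulting circular-arc graph is the join of the copies.
It is co-bipartite, and the copies are the components of its complement.
Its automorphism group is therefore the group~(I).
This completes the proof of Theorem~\ref{thm:cobipartite}.

\subsection{Groups of form (II)}
Let $n$ be the number of rotations in $A$.
If $A$ contains reflections, we assume that the horizontal line is one of their axes.
The special lines then have angles that are multiples of $\pi/2n$.
By Subsection~\ref{sub:groups}, we may assume that $\ell_1,\ldots,\ell_k$ lie in different orbits, and that the generic line among them, if there is one, has angle $\pi/4n$.
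Let $\mathcal L$ be the union of their orbits.

For $j\in\ZZ_{40n}$, let $z_j$ be the point of the unit circle at angle $2\pi j/40n$.
The group $A$ acts faithfully on the indices.
It is generated by $j\mapsto j+40$ and, if it contains reflections, by $j\mapsto-j$.
Every line of $\mathcal L$ meets the circle in two points $z_j$ with $5\mid j$.
Let $M$ be the union of the orbits of $1$, $2$, and $4$.
No element of $M$ is divisible by~$5$.

We measure length so that consecutive points $z_j$ are at distance $1$.
The graph $G$ is defined by three kinds of arcs.
\begin{itemize}
\item For every $j$, an arc $c_j$ of length $3/2$ centred at $z_j$.
\item For every $j\in M$, an arc $d_j$ of length $1/4$ centred at $z_j$.
\item For every $\ell\in\mathcal L$ in the orbit of $\ell_i$, a copy $B_\ell$ of $B(X_i)$, where $X_i$ and $\iota_i$ realize $(K_i,\theta_i)$.
It is represented by Claim~\ref{claim:B-model}, with $\sigma,\sigma'$ being the arcs of length $1/4$ centred at the two points of $\ell$ on the circle.
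\end{itemize}
The vertices $c_j$ and $d_j$ form the \emph{frame}, which is a cycle with a pendant vertex at every position in $M$.
The remaining vertices are \emph{long}.
The two sides of $B_\ell$ correspond to the two half-planes of $\ell$.
A long vertex is adjacent to $c_j$ or $d_j$ if and only if $z_j$ lies in its closed half-plane.
Long vertices of different lines are adjacent.

\begin{claim}
\label{claim:frame}
The automorphism group of the frame is $A$, and every automorphism of $G$ preserves the frame.
\end{claim}
\begin{proof}
The automorphisms of the frame correspond to the symmetries of the cycle $\ZZ_{40n}$ that preserve $M$.
The set $M$ consists of $n$ clusters, separated by gaps of length at least $32$.
Any such symmetry permutes the clusters.
If $A$ has no reflections, the clusters are the translates of $\{1,2,4\}$ by the multiples of $40$.
This pattern differs from its mirror image, so only the translations by multiples of $40$ preserve $M$.
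If $A$ has reflections, the clusters are the translates of $\{\pm1,\pm2,\pm4\}$.
A symmetry must then preserve the set of their centres, which are the multiples of $40$, so it belongs to $A$.

A long vertex is adjacent to $20n+1$ consecutive vertices of the cycle.
So its neighbourhood contains an independent set of size $10$.
On the other hand, every arc that meets a frame arc contains one of its two endpoints, with the single exception of $d_j$ inside $c_j$.
So the neighbourhood of a frame vertex contains no independent set of size $4$.
\end{proof}

Thus an automorphism of $G$ acts on the frame as some $a\in A$.
Different half-planes give different neighbourhoods in the frame.
Hence the automorphism maps the long vertices of a half-plane $h$ to the long vertices of $a(h)$.

Let $H(a,\ell)$ be the set of the isomorphisms $B_\ell\to B_{a\ell}$ that map the sides in this way.
It is non-empty, because $\iota_i$ gives an automorphism of $B(X_i)$ that exchanges the sides.
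Conversely, any $a\in A$ together with any choice of maps from the sets $H(a,\ell)$ defines an automorphism of $G$.

We apply Lemma~\ref{lem:gluing} with $I=\mathcal L$, the homomorphisms $\eps_{\ell_i}$, and the involutions $p^\pm\mapsto\iota_i(p)^\mp$.
We use the identity instead of this involution when $\eps_{\ell_i}$ is trivial; in that case $[K_i,\theta_i]_{\ell_i}$ does not depend on $\theta_i$.
By Claim~\ref{claim:B-group} we have $H(1,\ell_i)\cong K_i$, and we get
$$\Aut(G)\cong\Big(\prod_{i=1}^k[K_i,\theta_i]_{\ell_i}\Big)\rtimes A.$$
The graph $G$ has no universal vertices.
Adding $u$ of them keeps it a circular-arc graph and multiplies the group by $\Sym_u$.
This completes the proof of Theorem~\ref{thm:main}.

\section{Consequences}
\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:restrictions}]
By induction, every non-trivial tree group has a quotient $\ZZ_2$, and every abelian tree group is of the form $\ZZ_2^k$.
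Both statements pass to the groups of form~(I).

(1) The statement about composition factors is immediate from Theorem~\ref{thm:main} and Observation~\ref{obs:pairs}.
A group of form~(II) has the solvable quotient $A$, and if $A$ is trivial it is a tree group.
So no non-trivial group of either form is perfect.

(2) A non-trivial group of form~(I) has even order.
If a group of form~(II) has odd order, then $\Sym_u$ and all the $K_i$ are trivial and $A$ consists of rotations.
Conversely, every cyclic group has form~(II).

(3) Consider an abelian group of form~(II).
Then $u\leq2$, and $A$ is cyclic or isomorphic to $\ZZ_2^2$.
If all the $K_i$ are trivial, the group is $\Sym_u\times A$, which is on the list.
If some $K_i$ is non-trivial, then $A$ cannot move its copies, so $A=A_{\ell_i}$.
Then $A$ is an elementary abelian $2$-group, and so is the whole group.
Conversely, $\ZZ_n$ and $\ZZ_2\times\ZZ_n$ have form~(II), and $\ZZ_2^k$ is a tree group.
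\end{proof}

For Theorem~\ref{thm:incomparable} we use the following consequence of the description of Klav\'ik and Zeman~\cite{KZ}.
Every automorphism group of a circle graph is obtained from the trivial group by repeatedly forming groups
\begin{equation}
\label{eq:circle}
(Y_1\times\cdots\times Y_r)\rtimes A
\end{equation}
from groups $Y_i$ obtained earlier.
Here $A$ permutes the factors, and the stabilizer of an index $i$ acts trivially on $Y_i$.
The group $A$ is either cyclic or dihedral (the trivial group and $\ZZ_2^2$ included), or it is $\Sym_r$ in its natural action.

\begin{proof}[Proof of Theorem~\ref{thm:incomparable}]
A cycle with pendant vertices is a circle graph, and so is a disjoint union of circle graphs.
The frame from Section~\ref{sec:sufficiency} for $A=\ZZ_3$ has the group $\ZZ_3$.
So does the same graph with the three long gaps between the clusters lengthened equally.
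The disjoint union of these two graphs has the group $\ZZ_3\times\ZZ_3$, which is excluded for circular-arc graphs by Corollary~\ref{cor:restrictions}(2).

Let $W=\Sym_5\wr(\Sym_5\times\ZZ_2)$.
Let $(K,\theta)$ be obtained from $(\Sym_5\times\Sym_5,\swap)$ by (D3) with $n=5$.
Then $W\cong K\rtimes_\theta\ZZ_2$, so $W$ has form~(I).
It remains to show that $W$ cannot be built by the operation~\eqref{eq:circle}.

For a finite group $Y$, let $\Omega(Y)$ be the set of its non-abelian simple subnormal subgroups, on which $Y$ acts by conjugation.
A member of $\Omega(Y)$ either lies in a given normal subgroup or centralizes it~\cite[Section~6.5]{KS}.
Call a transitive permutation group \emph{layered} if it is an iterated wreath product, in the imprimitive action, of transitive groups that are solvable or full symmetric groups.

We claim that every group $Y$ built by~\eqref{eq:circle} induces a layered group on each orbit in $\Omega(Y)$.
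We use induction. Let $Y=N\rtimes A$, where $N=Y_1\times\cdots\times Y_r$.
If $A=\Sym_r$ and $N$ is trivial, then $|\Omega(Y)|\leq1$ and there is nothing to prove.
In the other cases every $L\in\Omega(Y)$ lies in $N$.
For solvable $A$ this holds because $L$ is perfect.
For $A=\Sym_r$ it holds because no element outside $N$ centralizes $N$.
As $L$ is non-abelian, it fails to centralize some $Y_i$, and hence it lies in $Y_i$.
The group induced by $Y$ on the orbit of $L$ is then the wreath product of the group induced by $Y_i$ on its orbit of $L$ with the group induced by $A$ on the orbit of $i$.
This proves the claim.

By the same argument, $\Omega(W)$ consists of the ten alternating groups of degree $5$ in the base group of $W$.
On them $W$ induces the transitive group $\Sym_5\times\ZZ_2$ of order $240$.
A layered group of degree $10$ is solvable, or is $\Sym_{10}$, or is a wreath product of two transitive groups of degrees $2$ and $5$.
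In the last case its order is divisible by $2^5$ or by $5^2$.
The group $\Sym_5\times\ZZ_2$ is none of these, so $W$ is not the automorphism group of a circle graph.
\end{proof}

\end{document}
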